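\documentclass{amsart}

\usepackage{amsfonts,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\def\Diff{\text{\rm Diff}}
\def\ap{\text{\rm ap}}
\def\id{\text{\rm id}}
\def\Exp{\text{\rm Exp}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Sobolev metrics on almost periodic diffeomorphisms]{On the exponential map of Sobolev metrics on
the group of almost periodic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the exponential map of the right-invariant $H^s$-metric on the group of almost periodic
diffeomorphisms of $\R^n$ is a local diffeomorphism if and only if $s\ge 1/2$, and that it is then real analytic.
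We find all orders in this range for which short geodesics minimize length in the whole group.
For $n\le 2$ and $s\ge n/2+1$ we show that the exponential map is defined everywhere, although the total energy
is infinite. For any $n$ and $0\le s<n/2+1$ we construct smooth solutions of the geodesic equation that break down
in finite time. They can be taken periodic if $s<3/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Almost periodic functions, which go back to Bohr, are the uniform limits of trigonometric polynomials with
arbitrary real frequencies. They do not decay at infinity, but each of them has a mean value
\[
\M[f]:=\lim_{T\to\infty}\frac{1}{(2T)^n}\int_{[-T,T]^n}f(x)\,dx .
\]
An almost periodic flow therefore has finite energy per unit volume, and it can be studied by the geometric
methods of Arnold \cite{Arnold} and of Ebin and Marsden \cite{EM}. The configuration space of such flows was
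constructed by Sun and Topalov \cite{ST}. Let $C^\infty_b$ be the Fr\'echet space of smooth functions (or vector
fields) on $\R^n$ that are bounded with all derivatives, and let $C^\infty_\ap$ be the subspace of its almost
periodic elements. Then
\[
\Diff^\infty_\ap(\R^n):=\big\{\varphi=\id+f\,\big|\,f\in C^\infty_\ap,\ \inf\det[d\varphi]>0\big\}
\]
is a Fr\'echet-Lie group, and so is the group $\Diff^\infty_b(\R^n)$ built from $C^\infty_b$.

For real $s\ge 0$ let $\nu^{(s)}$ be the right-invariant weak Riemannian metric on $\Diff^\infty_\ap(\R^n)$
whose value at the identity is
\[
\langle u,v\rangle_s:=\M\big[(Au,v)\big],\qquad A:=(1-\Delta)^s ,
\]
and let $\|\cdot\|_s$ be the corresponding norm. The velocity $u=\dot\varphi\circ\varphi^{-1}$ of a geodesic
solves the EPDiff equation
\begin{equation}\label{eq:epdiff}
m_t+(u\cdot\nabla)m+[du]^Tm+(\Div u)\,m=0,\qquad m=Au,\qquad u|_{t=0}=u_0 .
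\end{equation}
The Riemannian exponential map $\Exp$ sends $u_0$ to the time-one flow of $u$.
Up to a dilation of $\R^n$, the metrics of \cite{ST} are $\nu^{(0)}$ and $\nu^{(1)}$. The main theorem of that
paper, \cite[Theorem 1.1]{ST}, says that for $s=1$ the map $\Exp$ is a $C^1_F$-diffeomorphism near
zero.\footnote{As in \cite{ST}, $C^k_F$ denotes $k$ times continuously differentiable maps of Fr\'echet spaces.
A map of complex Fr\'echet spaces is {\em holomorphic} if it is continuous and holomorphic along complex lines.
By {\em real analytic} we mean having a holomorphic extension. Such maps are $C^k_F$ for all $k$.}
Our first result determines all orders for which this holds, and upgrades the conclusion to analyticity.
We write $C^q_*$ for the H\"older-Zygmund spaces and $|\cdot|_k$ for the norm of $C^k_b$.

\begin{theorem}\label{th:chart}
Let $n\ge 1$.
\begin{itemize}
\item[(i)] If $s\ge 1/2$ and $q>\max\{s,1\}+1/2$, then there is $\delta>0$ such that $\Exp$ maps
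$\{u_0\in C^\infty_\ap\,|\,\|u_0\|_{C^q_*}<\delta\}$ bijectively onto an open neighborhood of $\id$ in
$\Diff^\infty_\ap(\R^n)$. This map and its inverse are real analytic.
\item[(ii)] If $0\le s<1/2$, then there is no neighborhood of zero in $C^\infty_\ap$ on which $\Exp$ is defined
and is a $C^1_F$-diffeomorphism onto an open set.
\end{itemize}
\end{theorem}

For $s=1$ the neighborhood is given by a H\"older norm of any exponent $q>3/2$, whereas the proof in \cite{ST}
uses $q>3$. On the circle, the local diffeomorphism property was proved by Constantin and Kolev \cite{CK2} for
integers $s\ge 1$ and by Escher and Kolev \cite{EK} for real $s\ge 1/2$. There, analyticity for integers
$s\ge 1$ is due to Kappeler, Loubet and Topalov \cite{KLT}, and the failure at $s=0$ was found in \cite{CK1}.
For the local theory of \eqref{eq:epdiff} in Sobolev spaces see \cite{BEK,BBCEK}.

For a weak metric, the Gauss lemma compares a short geodesic only with curves that stay in the normal
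neighborhood, and minimality is obtained in \cite{ST} in this restricted sense. Our second result removes the
restriction whenever it can be removed. By a {\em curve} we mean a continuous, piecewise $C^1_F$ path.

\begin{theorem}\label{th:minimal}
Let $s\ge 1/2$.
\begin{itemize}
\item[(i)] Assume that $s\ge 1$, or that $n=1$ and $s>1/2$. Then there is $\varepsilon>0$ with the following
property. If $u_0\in C^\infty_\ap$ and $|Au_0|_1<\varepsilon$, then {\em every} curve in
$\Diff^\infty_\ap(\R^n)$ from $\id$ to $\Exp(u_0)$ has length at least $\|u_0\|_s$. Equality holds only for
monotone reparametrizations of the geodesic $\Exp(tu_0)$, $0\le t\le 1$.
\item[(ii)] In the remaining cases, any neighborhood of zero in $C^\infty_\ap$ contains some $u_0\ne 0$ such that
$\id$ and $\Exp(u_0)$ are joined by arbitrarily short curves.
\end{itemize}
\end{theorem}

The range in (i) is exactly the one in which the geodesic distance on the diffeomorphism group of a torus is
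positive \cite{MM,BBHM1,JM}, and (ii) is a short deduction from \cite{BBHM1,JM}. The closest predecessors of (i) are
the results of Brenier \cite{Brenier} and of Drivas, Heslin and Misio{\l}ek \cite{DHM} on incompressible fluids,
and of Gallou\"et and Vialard \cite{GV} on the $H^{\rm div}$-metric. All of them concern compact domains.

Our third result describes the domain of $\Exp$. The difficulty here is that the conserved quantity $\|u\|_s$
is an average. However large $s$ is, it does not bound $u$ at any point.

\begin{theorem}\label{th:global}
Let $n\ge 1$.
\begin{itemize}
\item[(i)] Let $s\ge n/2+1$ and $u_0\in C^\infty_b$. Assume that $n\le 2$, or that $u_0$ has $n-2$ linearly
independent periods, or that $u_0\in H^\infty(\R^n)$. Then \eqref{eq:epdiff} has a unique solution
$u\in C^1_F(\R,C^\infty_b)$, which is almost periodic in $x$ if $u_0$ is. In particular, for $n\le 2$ the map
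$\Exp$ is defined on all of $C^\infty_\ap$.
\item[(ii)] Let $0\le s<n/2+1$. Then there is a Schwartz vector field $u_0$ for which \eqref{eq:epdiff} has no
solution in $C^1_F\big([0,\infty),C^\infty_b\big)$.
\item[(iii)] Let $0\le s<3/2$ and $L>0$. Then the conclusion of (ii) also holds for some $L\Z^n$-periodic
$u_0\in C^\infty_b$.
\end{itemize}
\end{theorem}

\begin{coro}\label{coro:complete}
Let $s\ge 0$. The $H^s$-metric on $\Diff^\infty_\ap(\R)$, or on the diffeomorphism group of the circle, is
geodesically complete if and only if $s\ge 3/2$. For any $n\ge 1$, equation \eqref{eq:epdiff} has a global smooth
solution for every $u_0\in H^\infty(\R^n)$ if and only if $s\ge n/2+1$.
\end{coro}

\begin{remark}
For data of finite energy, global existence was known for $s>n/2+1$ (see \cite{BEK,BBCEK}). The critical order
$s=3/2$ on the circle was treated by Bauer, Kolev and Preston \cite{BKP}, who conjectured breakdown for all
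$s<3/2$. Item (iii) confirms this for the operators $(1-\partial_x^2)^s$. Bauer, Habermann, Preston and Valletta
\cite{BHPV} recently proved breakdown for the homogeneous operators $(-\Delta)^s$ with $1\le s<n/2+1$. They report
that for $(1-\Delta)^s$ it was known only for $s=0$, $s=1$, and $s=2$ with $n\ge 3$ (cf. \cite{BPV}).
\end{remark}

\begin{remark}
We do not decide whether $\nu^{(s)}$ is complete on $\Diff^\infty_\ap(\R^n)$ when $n=2$ and $3/2\le s<2$, or when
$n\ge 3$ and $s\ge 3/2$.
\end{remark}

\begin{remark}
Several ideas in the proofs come from earlier work. The reduction of \eqref{eq:epdiff} to a first order equation
for the flow, and the use of radial momenta of one sign, appear in \cite{BPV}. Analytic dependence of fractional
Laplacians on the metric was obtained from the resolvent in \cite{BBHM2}, in Sobolev spaces on closed manifolds.
The passage from equivariance to regularity follows \cite{EM,Bruveris,ST}. The cone variables in the first case of
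Proposition \ref{prop:loop} are those of \cite{GV}. Estimating the energy on a scale comparable to the distance
traveled is the method of Fritz and Dobrushin \cite{FD} for infinite particle systems. Virial arguments are a
classical way to prove breakdown (see e.g. \cite{Sideris}).
\end{remark}

After the preparations of Section \ref{sec:spaces}, the three Theorems are proved in Sections \ref{sec:exp},
\ref{sec:minimal} and \ref{sec:global}. The operator estimates they need are proved in two Appendices.

\section{Function spaces and the geodesic equation}\label{sec:spaces}
In this Section we fix notation and derive the identities used in the rest of the paper.

Let $(P_j)_{j\ge 0}$ be the Littlewood-Paley projections. For $r\in\R$ the space $C^r_*$ has the norm
$\|f\|_{C^r_*}=\sup_j2^{jr}|P_jf|_\infty$. It equals $C^r_b$ for non-integer $r>0$ and contains $C^r_b$ for
integer $r\ge 0$. The following facts can be found in \cite{BCD,Triebel}.
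\begin{itemize}
\item[(Z1)] $A : C^{r+2s}_*\to C^r_*$ is an isomorphism.
\item[(Z2)] The product $C^a_*\times C^r_*\to C^r_*$ is bounded if $a>0$ and $-a<r\le a$.
\item[(Z3)] $(C^r_*,C^{r+2}_*)_{\vartheta,\infty}=C^{r+2\vartheta}_*$ for $0<\vartheta<1$.
\item[(Z4)] $H^s\subseteq C^1_*$ for $s\ge n/2+1$, and for $r>1$ one has
\[
|f|_1\le C\big(1+\|f\|_{C^1_*}\big)\log\big(e+\|f\|_{C^r_*}\big).
\]
\end{itemize}

Put $f_c:=f(\cdot+c)$. By Bochner's criterion and interpolation, $f\in C^\infty_b$ is almost periodic if and only
if $\{f_c\}_{c\in\R^n}$ is precompact in $C^r_*$, where $r>0$ is arbitrary. Hence $A$ is an automorphism of both
$C^\infty_b$ and $C^\infty_\ap$. With $\hat f(\xi):=\M[fe^{-i(\xi,x)}]$, Parseval's identity reads
\[
\|f\|_s^2=\sum_{\xi}(1+|\xi|^2)^s|\hat f(\xi)|^2 .
\]
A non-negative almost periodic function of mean zero vanishes identically. Write $J_\varphi:=\det[d\varphi]$ and
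$R_\varphi f:=f\circ\varphi$. Since boundary layers of cubes do not contribute to the mean,
\begin{equation}\label{eq:mean}
\M[\partial_jf]=0,\qquad \M[(f\circ\varphi)J_\varphi]=\M[f],\qquad\varphi\in\Diff^\infty_\ap(\R^n).
\end{equation}
From \cite[Section 3 and Appendix A]{ST} we use that composition and inversion in $\Diff^\infty_\ap(\R^n)$ and
$\Diff^\infty_b(\R^n)$ are $C^\infty_F$, and that a continuous time-dependent vector field in $C^\infty_\ap$ or
$C^\infty_b$ has a flow in the corresponding group.

\medskip

\noindent{\em The geodesic equation:}
Set $[u,Z]:=(u\cdot\nabla)Z-(Z\cdot\nabla)u$ and write \eqref{eq:epdiff} as $m_t+\ad^*_um=0$. Then
\begin{equation}\label{eq:duality}
(\ad^*_um,Z)+(m,[u,Z])=\Div\big((m,Z)\,u\big).
\end{equation}
By a {\em solution} we always mean a $C^1_F$ path in $C^\infty_b$. Taking $Z=u$ in \eqref{eq:duality} shows that
$\|u\|_s$ is constant along almost periodic solutions. For a curve $\varphi$ with $\varphi(0)=\id$ and velocity $u$,
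put $p:=J_\varphi[d\varphi]^T(m\circ\varphi)$. Since
$\dot p=J_\varphi[d\varphi]^T(m_t+\ad^*_um)\circ\varphi$, equation \eqref{eq:epdiff} is equivalent to
\begin{equation}\label{eq:momentum}
J_\varphi[d\varphi]^T(m\circ\varphi)=Au_0 ,
\end{equation}
that is, to
\begin{equation}\label{eq:first_order}
\dot\varphi=\mathcal{G}(\varphi,u_0):=R_\varphi A^{-1}R_\varphi^{-1}\big(J_\varphi^{-1}[d\varphi]^{-T}Au_0\big).
\end{equation}

Now let $\varphi$ and $\eta$ be curves in $\Diff^\infty_\ap(\R^n)$ with velocities $u$ and $w$, and let $\tilde u$
be the velocity of $\varphi\circ\eta$. The chain rule and \eqref{eq:mean} give
\begin{equation}\label{eq:comparison}
\tilde u-u=([d\varphi]w)\circ\varphi^{-1},\qquad\langle u,\tilde u-u\rangle_s=\M[(p,w)] .
\end{equation}
For $\eta=\id+\varepsilon z(t)$ this shows that the first variation of $\frac12\int_0^1\|u\|_s^2\,dt$ is
$\int_0^1\M[(p,\dot z)]\,dt$. So the geodesics of $\nu^{(s)}$ issuing from $\id$ are indeed the almost periodic
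solutions of \eqref{eq:momentum}. The next Lemma is proved in Appendix B.

\begin{Lemma}\label{lem:uniqueness}
For any $s\ge 0$, a solution of \eqref{eq:epdiff} is determined by $u_0$.
\end{Lemma}

Thus a solution inherits all Euclidean symmetries of $u_0$, and $\Exp(u_0)$ is unambiguous whenever it exists.
By scaling, the geodesic with initial velocity $u_0$ is $t\mapsto\Exp(tu_0)$.

\section{The Riemannian exponential map}\label{sec:exp}
In this Section we prove Theorem \ref{th:chart}. For item (i) we solve \eqref{eq:first_order} in a single Banach
space and then recover smoothness and almost periodicity from translation invariance. Let $X$ be the space of
complex vector fields of class $C^q_*$. The following statement is proved in Appendix A.

\begin{Prop}\label{prop:holomorphic}
Let $s\ge 1/2$ and $q>\max\{s,1\}+1/2$. There are a ball $\mathcal{B}\subseteq X$ centered at zero and a
holomorphic map $\mathcal{K} : \mathcal{B}\to\mathcal{L}(X,X)$ with $\mathcal{K}(0)=I$ such that
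$(f,v)\mapsto\mathcal{K}(f)v$ commutes with translations and with complex conjugation. For real
$f\in\mathcal{B}\cap C^\infty_b$ and $v\in C^\infty_b$ one has $\id+f\in\Diff^\infty_b(\R^n)$ and
$\mathcal{K}(f)v=\mathcal{G}(\id+f,v)$.
\end{Prop}

\begin{Lemma}\label{lem:equivariance}
Let $\Omega\subseteq X$ be open and translation invariant, and let $\Phi : \Omega\to X$ be a holomorphic map with
$\Phi(v_c)=\Phi(v)_c$ for all $c\in\R^n$. Then $\Phi$ restricts to a holomorphic map
$\Omega\cap C^\infty_b\to C^\infty_b$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:equivariance}]
For $v\in\Omega\cap C^\infty_b$ the map $c\mapsto v_c$ is smooth from $\R^n$ to $X$. Hence so is
$c\mapsto\Phi(v)_c=\Phi(v_c)$. Differentiating at $c=0$, we find that each distributional derivative
$\partial^\beta\Phi(v)$ is a finite sum of terms $d^k_v\Phi(\partial^{\beta_1}v,\dots,\partial^{\beta_k}v)$.
Each such term is a holomorphic map $\Omega\cap C^\infty_b\to X$. The seminorms $\|\partial^\beta(\cdot)\|_X$
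define the topology of $C^\infty_b$, and the Lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chart} (i)]
For $u_0$ in a small ball $B=\{\|u_0\|_X<\delta\}$, Picard iteration gives a unique solution of
\[
\dot f=\mathcal{K}(f)u_0,\qquad f(0)=0,\qquad |t|\le 1,
\]
and $\Phi(u_0):=f(1)$ is holomorphic on $B$. By uniqueness, $\Phi$ commutes with translations and conjugation, and
$f(t)=\Phi(tu_0)$. In particular $d_0\Phi=\mathcal{K}(0)=I$. Decrease $\delta$ so that $\|d\Phi-I\|\le 1/2$ on
$B$. Then
\begin{equation}\label{eq:bilipschitz}
\tfrac12\|v-v'\|_X\le\|\Phi(v)-\Phi(v')\|_X\le\tfrac32\|v-v'\|_X,\qquad v,v'\in B,
\end{equation}
and $\Phi$ is biholomorphic onto an open, translation invariant set $\Omega$.

By Lemma \ref{lem:equivariance}, applied to $\Phi$ and to $\Phi^{-1}$, the map
$\Phi : B\cap C^\infty_b\to\Omega\cap C^\infty_b$ is biholomorphic. By \eqref{eq:bilipschitz}, the translates of $v$
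form a totally bounded set exactly when those of $\Phi(v)$ do. So $\Phi$ and $\Phi^{-1}$ preserve almost
periodicity. They also preserve real vector fields. Finally, for real $u_0\in B\cap C^\infty_b$ the path
$\id+\Phi(tu_0)$ is smooth in $\Diff^\infty_b(\R^n)$ and solves \eqref{eq:first_order}. Hence $\Exp=\id+\Phi$.
\end{proof}

The proof applies to $tu_0$ for any real $u_0\in C^\infty_b$ and $|t|<\delta/\|u_0\|_{C^q_*}$. Since
\eqref{eq:epdiff} is autonomous, we obtain

\begin{coro}\label{coro:local}
Let $s$ and $q$ be as in Theorem \ref{th:chart} (i). For any $u_0\in C^\infty_b$, equation \eqref{eq:epdiff} has a
maximal solution on some interval $[0,T)$. It is almost periodic if $u_0$ is. If $T<\infty$, then
$\|u(t)\|_{C^q_*}\to\infty$ as $t\to T$.
\end{coro}

\medskip

\noindent{\em Conjugate points:}
Let $s\ge 0$ and $c\in\R^n\setminus\{0\}$. We linearize \eqref{eq:first_order} along the geodesic $\id+tc$, with
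$v$ the variation of $u_0=c$ and $z$ the variation of $\varphi$. The operator $R_\varphi A^{-1}R_\varphi^{-1}$ fixes
constants for every $\varphi$, and it equals $A^{-1}$ when $\varphi$ is a translation. The linearized equation is
therefore
\begin{equation}\label{eq:jacobi}
\dot z=v-A^{-1}\big((\Div z)\,c+[dz]^Tc\big),\qquad z(0)=0 .
\end{equation}
We call $\id+c$ {\em conjugate} to $\id$ if for some non-zero $v\in C^\infty_\ap$ this equation has an almost
periodic solution with $z(1)=0$.

\begin{Prop}\label{prop:conjugate}
The point $\id+c$ is conjugate to $\id$ if and only if $|c|k\ge\pi(1+k^2)^s$ for some $k>0$.
For $0\le s<1/2$ this holds for all $c\ne 0$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:conjugate}]
Taking Fourier coefficients in \eqref{eq:jacobi}, we see that $z$ is determined by $v$ and that
\[
\hat z(1,\xi)=\Big(\int_0^1e^{-itS(\xi)}\,dt\Big)\hat v(\xi),\qquad
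S(\xi):=\frac{c\,\xi^T+\xi\,c^T}{(1+|\xi|^2)^s}.
\]
The integral is a singular matrix exactly when the symmetric matrix $S(\xi)$ has an eigenvalue in
$2\pi\Z\setminus\{0\}$. We have $\|S(\xi)\|\le\lambda(|\xi|)$, where $\lambda(k):=2|c|k(1+k^2)^{-s}$.
If $\lambda<2\pi$ everywhere, then $z(1)=0$ forces $v=0$. Otherwise $\lambda(k)=2\pi$ for some $k>0$. For
$\xi=kc/|c|$ we get $S(\pm\xi)c=\pm2\pi c$, so that $v=c\cos(\xi,x)$ gives $z(1)=0$.
\end{proof}

\begin{remark}
The case $s=0$, $n=1$ is the geodesic of conjugate points discovered in \cite{ST}. For $s=1$ the Proposition
says that $\id+c$ is conjugate to $\id$ exactly when $|c|\ge 2\pi$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:chart} (ii)]
Suppose that $\Exp$ is a $C^1_F$-diffeomorphism on a neighborhood $V$ of zero, which we may take convex. Then
\[
\Exp(tu_0)=\id+\int_0^t\mathcal{G}\big(\Exp(\tau u_0),u_0\big)\,d\tau,\qquad u_0\in V,\quad 0\le t\le 1.
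\]
The map $\mathcal{G}$ is $C^\infty_F$, so we can differentiate this identity at a non-zero constant $c\in V$. We get
$d_c\Exp(v)=z(1)$ with $z$ given by \eqref{eq:jacobi}. By Proposition \ref{prop:conjugate}, $d_c\Exp$ is not
injective, a contradiction.
\end{proof}

\section{Minimizing geodesics}\label{sec:minimal}
In this Section we prove Theorem \ref{th:minimal}. A competitor of a geodesic $\varphi$ has the form
$\varphi\circ\eta$ with $\eta$ a loop. By \eqref{eq:comparison}, the only term that can lower the energy is linear
in the velocity of $\eta$. We will show that for loops of any size this term is bounded by a quadratic one.

For $n=1$, $0<\sigma<1$ and $f\in C^\infty_\ap$, consider the almost periodic function
\[
D_\sigma f(x):=\Big(\int_\R\frac{|f(x+h)-f(x)|^2}{|h|^{1+2\sigma}}\,dh\Big)^{1/2}.
\]
By Parseval's identity, $\|f\|_\sigma^2$ is comparable to $\M[f^2+(D_\sigma f)^2]$. For $\sigma>1/2$ the
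Sobolev embedding on an interval gives
\begin{equation}\label{eq:morrey}
\begin{split}
|f(b)-f(a)|^2&\le C(b-a)^{2\sigma-1}\int_a^b(D_\sigma f)^2,\qquad a<b,\\
\sup_{[x-1,x+1]}f^2&\le C\int_{x-1}^{x+1}\big(f^2+(D_\sigma f)^2\big).
\end{split}
\end{equation}
In the rest of the Section either $\sigma=1$ and $n$ is arbitrary, or $n=1$ and $1/2<\sigma<1$. In both cases
\begin{equation}\label{eq:module}
\|gf\|_\sigma\le C|g|_1\|f\|_\sigma,\qquad\|f\circ\varphi\|_\sigma\le C\|f\|_\sigma,
\end{equation}
the latter for $|\varphi-\id|_1$ small. For $\sigma=1$ this follows from the product rule, the chain rule and
\eqref{eq:mean}. For $\sigma<1$ these rules are replaced by the pointwise bounds
$D_\sigma(gf)\le C|g|_1(|f|+D_\sigma f)$ and $D_\sigma(f\circ\varphi)\le C(D_\sigma f)\circ\varphi$.

\begin{Prop}\label{prop:loop}
Let $\eta : [0,1]\to\Diff^\infty_\ap(\R^n)$ be a curve with $\eta(0)=\id$ and velocity $w$. Put
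$W:=\int_0^1\|w\|_\sigma^2\,dt$. Then
\begin{equation}\label{eq:displacement}
\M\big[\min\{1,|\eta(t)-\id|^2\}\big]\le CW,\qquad 0\le t\le 1.
\end{equation}
If in addition $\eta(1)=\id$, then for any vector field $\mu\in C^\infty_\ap$,
\begin{equation}\label{eq:loop}
\Big|\int_0^1\M[(\mu,w)]\,dt\Big|\le C|\mu|_1W .
\end{equation}
The constant $C$ depends only on $n$ and $\sigma$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:loop}]
{\em The case $\sigma=1$.} For fixed $x$ put $y(t):=\eta(t,x)$, $r(t):=J_{\eta(t)}(x)^{1/2}$, and
\[
e(x):=\int_0^1\big(r^2|\dot y|^2+4\dot r^2\big)\,dt,\qquad I(x):=\int_0^1r^2\big(\mu(y),\dot y\big)\,dt .
\]
We have $\dot y=w(y)$ and $2\dot r=r\,(\Div w)(y)$. Hence, by \eqref{eq:mean},
\[
\M[e]=\int_0^1\M\big[|w|^2+(\Div w)^2\big]\,dt\le W,\qquad\M[I]=\int_0^1\M[(\mu,w)]\,dt .
\]
Note that $|r-1|\le\sqrt e/2$. If $e(x)\le 1$, then $1/2\le r\le 3/2$ and
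$|y-x|\le\int_0^1|\dot y|\,dt\le2\sqrt e$. Thus $\min\{1,|y-x|^2\}\le 4e(x)$ for all $x$, which proves
\eqref{eq:displacement}.

Let $\eta(1)=\id$, so that $\int_0^1\dot y\,dt=0$. If $e(x)\le 1$, then
\[
|I(x)|=\Big|\int_0^1\big(r^2\mu(y)-\mu(x),\dot y\big)\,dt\Big|\le C|\mu|_1\sqrt e\int_0^1|\dot y|\,dt
\le C|\mu|_1e .
\]
If $e(x)>1$, then $|I(x)|\le|\mu|_\infty(1+\sqrt e/2)\int_0^1r|\dot y|\,dt\le C|\mu|_1e$.
Taking the mean gives \eqref{eq:loop}.

\smallskip

{\em The case $n=1$, $1/2<\sigma<1$.} Put $g(t):=\eta(t)^{-1}-\id$. Follow a trajectory of $w$ from $x$, forward
from time $0$ or backward from time $t$, until it leaves $[x-1,x+1]$. This shows that both
$\min\{1,|\eta(t,x)-x|\}$ and $\min\{1,|g(t,x)|\}$ are at most $\int_0^1\sup_{[x-1,x+1]}|w(\tau)|\,d\tau$. The second
inequality in \eqref{eq:morrey} then gives \eqref{eq:displacement} and
\begin{equation}\label{eq:g}
\M\big[\min\{1,g(t)^2\}\big]\le CW .
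\end{equation}

Next fix $t$ and $0<h\le 1$. Put $y(\tau):=\eta(\tau)\circ\eta(t)^{-1}$ and
$d(\tau):=y(\tau,x+h)-y(\tau,x)>0$. Then $d(t)=h$ and $d(0)-h=g(t,x+h)-g(t,x)$. With $\gamma:=3/2-\sigma$, the
first inequality in \eqref{eq:morrey} gives
\[
\big|\partial_\tau(d^\gamma)\big|^2\le C\int_{y(\tau,x)}^{y(\tau,x+h)}(D_\sigma w)^2
=C\int_x^{x+h}\big((D_\sigma w)^2\circ y\big)\,J_y .
\]
By \eqref{eq:mean}, the mean of the last integral is $h\,\M[(D_\sigma w)^2]$. Hence
$\M\big[|d(0)^\gamma-h^\gamma|^2\big]\le ChW$. Since $0<\gamma<1$ and $h\le 1$, we have
$\min\{1,|d-h|\}\le C|d^\gamma-h^\gamma|$ for all $d>0$. Consequently
\[
\M\big[|\sin g(t,\cdot+h)-\sin g(t,\cdot)|^2\big]\le C\min\{|h|,1\}\,W,\qquad h\in\R,
\]
where the case $|h|>1$ follows from \eqref{eq:g}. Because $2(1-\sigma)<1$, the right side is integrable against
$|h|^{-1-2(1-\sigma)}\,dh$. Using \eqref{eq:g} once more, we obtain
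\begin{equation}\label{eq:sin}
\|\sin g(t)\|_{1-\sigma}+\|1-\cos g(t)\|_0\le C\sqrt W .
\end{equation}

The function $g$ solves $g_t+w+wg_x=0$, and so
\[
w=w\,(1-\cos g)-w\,\partial_x\sin g-\partial_t\sin g .
\]
If $\eta(1)=\id$, the last term integrates to zero in $t$. Parseval's identity now gives
\[
\Big|\int_0^1\M[\mu w]\,dt\Big|\le\int_0^1\|\mu w\|_\sigma\big(\|1-\cos g\|_0+\|\sin g\|_{1-\sigma}\big)\,dt ,
\]
and \eqref{eq:loop} follows from \eqref{eq:module} and \eqref{eq:sin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimal}]
(i) Let $\sigma:=\min\{s,1\}$ and $q:=2s+1>2$. By (Z1), $\|u_0\|_{C^q_*}\le C\varepsilon$. For small $\varepsilon$,
Theorem \ref{th:chart} and \eqref{eq:bilipschitz} show that $\varphi(t):=\Exp(tu_0)$ is defined on $[0,1]$ and that
$|\varphi(t)-\id|_2\le C\varepsilon$. Let $\psi$ be a curve on $[0,1]$ with the same endpoints and with velocity
$\tilde u$. Then $\eta:=\varphi^{-1}\circ\psi$ is a loop at $\id$. By \eqref{eq:comparison} and \eqref{eq:module},
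its velocity satisfies $c_0\|w\|^2_\sigma\le\|\tilde u-u\|_s^2$ with $c_0=c_0(n,s)>0$. From \eqref{eq:momentum},
\eqref{eq:comparison} and \eqref{eq:loop} we get
\begin{equation}\label{eq:coercive}
\begin{split}
\int_0^1\|\tilde u\|_s^2\,dt&=\|u_0\|_s^2+\int_0^1\|\tilde u-u\|_s^2\,dt+2\int_0^1\M[(Au_0,w)]\,dt\\
&\ge\|u_0\|_s^2+(c_0-C\varepsilon)W .
\end{split}
\end{equation}
Fix $\varepsilon$ so that $C\varepsilon\le c_0/2$.

Let $\ell$ be the length of $\psi$. For $a>0$ put $\tau_a(t):=(\ell+a)^{-1}\int_0^t(\|\tilde u\|_s+a)\,dt'$.
In the parameter $\tau_a$ the speed of $\psi$ is at most $\ell+a$. Applying \eqref{eq:coercive} to the
reparametrized curve, we find
\[
(\ell+a)^2\ge\|u_0\|_s^2+\tfrac12c_0W_a ,
\]
where $W_a$ is the value of $W$ for this curve. Hence $\ell\ge\|u_0\|_s$. If $\ell=\|u_0\|_s>0$, then $W_a\to 0$
as $a\to 0$. By \eqref{eq:displacement},
\[
\M\big[\min\{1,|\varphi(\tau_a(t))^{-1}\circ\psi(t)-\id|^2\}\big]\le CW_a ,
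\]
and in the limit $\psi(t)=\varphi(\tau_0(t))$. If $\ell=0$, both curves are constant.

(ii) Here $n\ge 2$ and $s<1$, or $n=1$ and $s=1/2$. By \cite{JM} and \cite{BBHM1} respectively, any diffeomorphism
of $\mathbb{T}^n$ isotopic to the identity is joined to it by curves of arbitrarily small $H^s$-length. Take
non-commuting $\varphi,\chi\in\Diff^\infty_\ap(\R^n)$ close to $\id$ such that $\varphi-\id$ and $\chi-\id$ are
$\Z^n$-periodic. Lifting to $\R^n$, we obtain arbitrarily short periodic curves from $\id$ to $\varphi+k$, where
$k\in\Z^n$ may depend on the curve. The commutator of $\varphi+k$ and $\chi$ equals
$\psi:=\varphi\circ\chi\circ\varphi^{-1}\circ\chi^{-1}$ for every $k$. Conjugation by $\chi$ multiplies the length of
periodic curves by a bounded factor, because push-forward by $\chi$ is bounded on $H^s(\mathbb{T}^n)$. By right
invariance and the triangle inequality, $\psi$ is at distance zero from $\id$. Since $\psi\ne\id$ can be taken
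arbitrarily close to $\id$, Theorem \ref{th:chart} (i) completes the proof.
\end{proof}

\section{Global existence and breakdown}\label{sec:global}
In this Section we prove Theorem \ref{th:global}. For $R\ge 1$ and $y\in\R^n$ consider the weight
\begin{equation}\label{eq:weight}
\theta(x)\equiv\theta_y(x):=\big(1+|x-y|^2/R^2\big)^{-n/2}.
\end{equation}
The following estimate, proved in Appendix B, shows that the energy in a region of size $R$ changes at a relative
rate $O(1/R)$.

\begin{Prop}\label{prop:flux}
Let $s\ge 1$. There is $C=C(n,s)$ such that any solution of \eqref{eq:epdiff} satisfies
\[
\Big|\frac{d}{dt}\|\theta^3u\|^2_{H^s}\Big|\le\frac CR\,\|u\|_{C^{1/2}_*}\,\|\theta^2u\|^2_{H^s}.
\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{th:global} (i)]
By time reversal it suffices to treat $t\ge 0$. Let $u$ be the maximal solution from Corollary \ref{coro:local},
and suppose that $T<\infty$. Fix $\zeta\in C^\infty_c(\R^n)$ with $\sum_{k\in\Z^n}\zeta(\cdot-k)=1$ and put
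\[
N(t):=\sup_y\|\zeta(\cdot-y)u(t)\|_{H^s},\qquad E_R(t):=\sup_y\|\theta_y^3u(t)\|^2_{H^s}.
\]
Both functions are continuous on $[0,T)$. The $C^1_*$-norm has an equivalent local expression through second
differences, so (Z4) gives
\begin{equation}\label{eq:embedding}
\|u(t)\|_{C^1_*}\le CN(t).
\end{equation}

We first show that $N$ is bounded on $[0,T)$. If $u_0\in H^\infty$, then by \eqref{eq:momentum} the solution
stays in $H^\infty$, locally uniformly in $t$. By \eqref{eq:duality} its $H^s$-norm is constant, and the bound
follows. In the other two cases $u(t)$ is invariant under a lattice $\Gamma$ of rank $d$ with $n-d\le 2$, where
$d=0$ is allowed. We need three inequalities, with constants independent of $R$, $y$ and $t$:
\begin{equation}\label{eq:three}
E_R(0)\le CR^n,\qquad\|\theta_y^2u\|^2_{H^s}\le CE_R,\qquad R^dN^2\le CE_R .
\end{equation}
The first holds because $u_0\in C^\infty_b$. For the second, write
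\[
\theta_y^2u=\sum_{k\in\Z^n}\Big(\zeta\big(\tfrac{\cdot-y}{R}-k\big)\,\theta_y^2\,\theta_{y+Rk}^{-3}\Big)\,
\theta_{y+Rk}^3u
\]
and note that the factor in brackets and its derivatives are $O\big((1+|k|)^{-2n}\big)$. For the third, use
\[
\sum_{\gamma\in\Gamma}\|\zeta(\cdot-y-\gamma)f\|^2_{H^s}\le C\|f\|^2_{H^s},
\]
which is clear for integer $s$ and follows by interpolation in general. Take $f=\theta_y^3u$ and keep the terms
with $|\gamma|\le R$, of which there are at least $R^d/C$. Near their supports $\theta_y^{-3}$ is uniformly bounded
with all derivatives. By periodicity, each of these terms is therefore at least
$\|\zeta(\cdot-y)u\|^2_{H^s}/C$.

Proposition \ref{prop:flux}, \eqref{eq:embedding} and \eqref{eq:three} imply
$E_R(t)\le E_R(0)+CR^{-1}\int_0^tNE_R\,d\tau$. By Gronwall's inequality,
\[
N(t)^2\le CR^{n-d}\exp\Big(\frac CR\int_0^tN\,d\tau\Big)\qquad\text{for all }R\ge 1 .
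\]
For given $t$ choose $R=\rho(t):=1+\int_0^tN\,d\tau$. Then
\begin{equation}\label{eq:rho}
\dot\rho=N\le C\rho^{(n-d)/2}\le C\rho ,
\end{equation}
so $\rho$ and $N$ are bounded on $[0,T)$.

Integrating \eqref{eq:epdiff} along trajectories gives
$|m(t)|_\infty\le|m(0)|_\infty\exp\big(C\int_0^t|u|_1\,d\tau\big)$. By (Z1) we have
$\|u\|_{C^{2s}_*}\le C|m|_\infty$. In view of (Z4) and \eqref{eq:embedding}, the function
$Y:=\log(e+|m|_\infty)$ satisfies
\[
Y(t)\le Y(0)+C\int_0^t(1+N)Y\,d\tau .
\]
Hence $\|u\|_{C^{2s}_*}$ is bounded on $[0,T)$. This contradicts Corollary \ref{coro:local} with $q=2s$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:rho} also shows that $|u(t)|_\infty$ grows at most linearly in $t$ if $n=1$, and at most
exponentially if $n=2$.
\end{remark}

\medskip

\noindent{\em Breakdown below the critical order:}
From now on $\kappa:=n/2+1-s>0$. We will test \eqref{eq:epdiff} against the generator of dilations $Z=x$, for which
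$[u,Z]=u-(x\cdot\nabla)u$.

\begin{Lemma}\label{lem:virial}
For any Schwartz vector field $v$,
\[
\int_{\R^n}\big(Av,v-(x\cdot\nabla)v\big)\,dx\ge\kappa\int_{\R^n}(Av,v)\,dx .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:virial}]
The adjoint of $x\cdot\nabla$ is $-x\cdot\nabla-n$. Therefore
\[
2\int\big(Av,(x\cdot\nabla)v\big)\,dx=\int\big([A,x\cdot\nabla]v,v\big)\,dx-n\int(Av,v)\,dx .
\]
The commutator $[A,x\cdot\nabla]$ is the Fourier multiplier with symbol
$\xi\cdot\nabla_\xi(1+|\xi|^2)^s$, which is at most $2s(1+|\xi|^2)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global} (ii)]
Take $m_0(x):=-\beta(|x|^2)\,x\not\equiv 0$ with $0\le\beta\in C^\infty_c(\R)$, and put $u_0:=A^{-1}m_0$. Let $u$ be a
solution on $[0,T]$ and let $\varphi$ be its flow. By \eqref{eq:momentum}, $m(t)$ is supported in a fixed compact
set. So $u(t)$ is a Schwartz field, and $E:=\int(m,u)\,dx>0$ is constant by \eqref{eq:duality}.

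By Lemma \ref{lem:uniqueness}, $\varphi(t)$ commutes with $O(n)$. Hence it maps each ray from the origin onto itself
with positive derivative, and $[d_x\varphi]x$ is a positive multiple of $\varphi(x)$. Pairing \eqref{eq:momentum}
with $x$, we conclude that $(m(t,x),x)\le 0$ for all $t$ and $x$. Thus
\[
D(t):=-\int_{\R^n}(m,x)\,dx\ge 0 .
\]
On the other hand, \eqref{eq:duality} and Lemma \ref{lem:virial} give
\[
\dot D=-\int_{\R^n}\big(m,u-(x\cdot\nabla)u\big)\,dx\le-\kappa E .
\]
It follows that $T\le D(0)/(\kappa E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global} (iii)]
By Lemma \ref{lem:uniqueness}, data of the form $(u_0(x_1),0,\dots,0)$ give solutions of the same form. So we may
assume that $n=1$ and $\kappa=3/2-s$. Let $\mu\not\equiv 0$ be smooth, odd and supported in $[-1,1]$, with
$x\mu(x)\le 0$. For $0<\delta\le L/4$ let $m_0$ be the $L$-periodic extension of $\delta^{-2}\mu(x/\delta)$, and put
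$u_0:=A^{-1}m_0$. Suppose that a solution exists for all $t\ge 0$. It is odd and $L$-periodic, so its flow fixes $0$
and $L/2$. By \eqref{eq:momentum}, $m\le 0$ on $[0,L/2]$.

Let $s>0$. (For $s=0$ we have $u=m$, and what follows holds with $h=0$.) The kernel $G$ of $A^{-1}$ is an average of
heat kernels with the positive weight $\tau^{s-1}e^{-\tau}/\Gamma(s)$. Periodized heat kernels are even and
decrease on $(0,L/2)$, so the same is true of $G_L:=\sum_{k\in\Z}G(\cdot+kL)$. Hence
\[
u(t,x)=\int_0^{L/2}\big(G_L(x-y)-G_L(x+y)\big)\,m(t,y)\,dy\le 0,\qquad 0\le x\le L/2 .
\]
Thus the particles in $(-L/2,L/2)$ move toward the origin. The restriction $\tilde m$ of $m$ to this interval,
extended by zero, stays supported in $[-\delta,\delta]$.

Put $D:=-\int x\,\tilde m\,dx=\int|x\,\tilde m|\,dx$, and let $E:=\int\tilde m\,u\,dx$ be the conserved energy per
period. On $[-L/4,L/4]$ we have $u=A^{-1}\tilde m+h$, where $h:=(G_L-G)*\tilde m$. The kernel $G_L-G$ is even and
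smooth on $[-L/2,L/2]$, and $\tilde m$ is odd. So $h(0)=0$ and $|h_x|\le C_1D$ on $[-L/4,L/4]$, with $C_1$
depending only on $L$ and $s$. By \eqref{eq:duality} and Lemma \ref{lem:virial},
\begin{equation}\label{eq:periodic_virial}
\dot D=-\int\tilde m\,(u-xu_x)\,dx\le-\kappa\int\tilde m\,A^{-1}\tilde m\,dx+2C_1D^2\le-\kappa E+4C_1D^2 .
\end{equation}

The number $D(0)>0$ does not depend on $\delta$, while
\[
E=\frac1L\sum_{\xi\in(2\pi/L)\Z}(1+\xi^2)^{-s}\,\Big|\frac1\delta\int\mu(x)e^{-i\delta\xi x}\,dx\Big|^2 .
\]
As $\delta\to 0$ the terms tend to $(1+\xi^2)^{-s}\xi^2D(0)^2$. Since $s<3/2$, Fatou's lemma gives $E\to\infty$.
Fix $\delta$ so that $\kappa E>8C_1D(0)^2$. Then \eqref{eq:periodic_virial} implies $D\le D(0)$ and
$\dot D\le-\kappa E/2$ for all $t\ge 0$. This contradicts $D\ge 0$.
\end{proof}

\section{Appendix A: Fractional powers in Lagrangian coordinates}\label{sec:appendixA}
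In this Appendix we prove Proposition \ref{prop:holomorphic}. All spaces are complex, and the ball $\mathcal{B}$
is shrunk finitely many times.

\begin{proof}[Proof of Proposition \ref{prop:holomorphic}]
For $f\in\mathcal{B}$ put $F:=I+[df]$ and $J:=\det F$. Then $F^{\pm1}$ and $J^{\pm1}$ are holomorphic functions of
$f$ with values in the algebra $C^{q-1}_*$. Define, componentwise,
\[
L_fv:=v-J^{-1}\Div\big(JF^{-1}F^{-T}\nabla v\big).
\]
Call $r$ {\em admissible} if $1-q<r\le q-2$. For such $r$, the map $f\mapsto L_f$ is holomorphic with values in
$\mathcal{L}(C^{r+2}_*,C^r_*)$ by (Z2). Only finitely many admissible exponents will be used.

For $\lambda\ge 0$ the operator $(\lambda+L_0)^{-1}$ is convolution with a positive kernel of mass
$(1+\lambda)^{-1}$. By (Z1) and the identity $L_0(\lambda+L_0)^{-1}=I-\lambda(\lambda+L_0)^{-1}$, it maps $C^r_*$ to
$C^{r+2}_*$ with a bound independent of $\lambda$. Hence, for small $\mathcal{B}$, the Neumann series shows that
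\[
\mathcal{R}_\lambda:=(\lambda+L_f)^{-1}=(\lambda+L_0)^{-1}\big(I+(L_f-L_0)(\lambda+L_0)^{-1}\big)^{-1}
\]
is holomorphic in $f$ and that, uniformly in $f\in\mathcal{B}$ and $\lambda\ge 0$,
\begin{equation}\label{eq:resolvent}
(1+\lambda)\|\mathcal{R}_\lambda v\|_{C^r_*}+\|\mathcal{R}_\lambda v\|_{C^{r+2}_*}\le C\|v\|_{C^r_*}.
\end{equation}

Write $s=k+\sigma$ with $k\in\Z$ and $0\le\sigma<1$, and let $c_\sigma:=\sin(\pi\sigma)/\pi$. Set
\[
\mathcal{P}(f):=\mathcal{R}_0^k\,c_\sigma\int_0^\infty\lambda^{-\sigma}\mathcal{R}_\lambda\,d\lambda
\]
if $\sigma>0$, and $\mathcal{P}(f):=\mathcal{R}_0^k$ if $\sigma=0$. We claim that $\mathcal{P}$ is holomorphic with
values in $\mathcal{L}(C^{q-2s}_*,C^q_*)$. We will use the following consequence of Cauchy's estimates. If the maps
$f\mapsto2^{jb}P_j\mathcal{T}(f)\in\mathcal{L}(C^a_*,L^\infty)$ are holomorphic and bounded uniformly in $j$, then
$\mathcal{T}$ is holomorphic with values in $\mathcal{L}(C^a_*,C^b_*)$.

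{\em The case $s\ge 1$.} The exponents $r:=q-2s$ and $q-2k,\dots,q-2$ are admissible. In particular
$\mathcal{R}_0^k : C^{q-2k}_*\to C^q_*$ is holomorphic in $f$, which settles the case $\sigma=0$. For $\sigma>0$,
\eqref{eq:resolvent} gives
\[
\int_0^\infty\lambda^{-\sigma}\|P_j\mathcal{R}_\lambda\|_{C^r_*\to L^\infty}\,d\lambda
\le C2^{-jr}\int_0^\infty\lambda^{-\sigma}\min\{4^{-j},\lambda^{-1}\}\,d\lambda\le C2^{-j(r+2\sigma)} .
\]
Since $r+2\sigma=q-2k$, the claim follows.

{\em The case $1/2\le s<1$.} Since $q>3/2$, we can choose $r$ with $\max\{1-q,\,q-2-2s\}<r<q-2$. Then
$a:=q-2s$ equals $r+2\vartheta$ with $1-s<\vartheta<1$. By \eqref{eq:resolvent}, the operator
$L_f\mathcal{R}_\lambda$ is uniformly bounded on $C^r_*$. On $C^{r+2}_*$ it coincides with $\mathcal{R}_\lambda L_f$.
So it is uniformly bounded there too, and it maps $C^{r+2}_*$ to $C^r_*$ with norm at most $C/\lambda$. By (Z3), it
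is uniformly bounded on $C^a_*$ and maps $C^a_*$ to $C^r_*$ with norm at most $C\lambda^{-\vartheta}$. Therefore
\[
\int_0^\infty\lambda^{-s}\|P_jL_f\mathcal{R}_\lambda\|_{C^a_*\to L^\infty}\,d\lambda
\le C2^{-ja}\int_0^\infty\lambda^{-s}\min\{1,(4^j/\lambda)^\vartheta\}\,d\lambda\le C2^{-j(q-2)} .
\]
The claim follows, since $\mathcal{P}(f)=\mathcal{R}_0\,c_s\int_0^\infty\lambda^{-s}L_f\mathcal{R}_\lambda\,d\lambda$
and $q-2$ is admissible.

Now put
\[
\mathcal{K}(f)v:=\mathcal{P}(f)\big(J^{-1}F^{-T}Av\big).
\]
The hypotheses $q>s+1/2$ and $s\ge 1/2$ say that $1-q<q-2s\le q-1$. By (Z2), the entries of $J^{-1}F^{-T}$ act
boundedly on $C^{q-2s}_*$, and so $\mathcal{K}$ is holomorphic. Each step of the construction commutes with
translations and conjugation.

Finally, let $f\in\mathcal{B}\cap C^\infty_b$ be real. As $[df]$ is small, $\varphi:=\id+f$ lies in
$\Diff^\infty_b(\R^n)$, and $L_f=R_\varphi(1-\Delta)R_\varphi^{-1}$ on $C^\infty_b$. Hence
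$\mathcal{R}_\lambda=R_\varphi(\lambda+1-\Delta)^{-1}R_\varphi^{-1}$ on $C^\infty_b$. The formula
$c_\sigma\int_0^\infty\lambda^{-\sigma}(\lambda+z)^{-1}\,d\lambda=z^{-\sigma}$ then gives
$\mathcal{P}(f)=R_\varphi A^{-1}R_\varphi^{-1}$ on $C^\infty_b$. It also gives $\mathcal{K}(0)=I$.
\end{proof}

\section{Appendix B: Weighted estimates}\label{sec:appendixB}
In this Appendix we prove Lemma \ref{lem:uniqueness} and Proposition \ref{prop:flux}. Put
$\Lambda:=(1-\Delta)^{1/2}$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$, and let $\theta$ be the weight
\eqref{eq:weight}. We say that an operator has {\em order} $\mu$ if it is pseudodifferential with symbol in
$S^\mu_{1,0}$, bounded uniformly in $R\ge 1$ and $y$. Orders add under composition. An operator of order $\mu$ maps
$H^r$ to $H^{r-\mu}$ and $C^r_*$ to $C^{r-\mu}_*$ (see \cite[Chapter VI]{Stein} and \cite{Taylor}).

We also use the product estimate and the Kato-Ponce estimate (\cite{KP}, \cite[\S 3.6]{Taylor}). For $s>0$ and
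a scalar operator $P$ of order $s+1$, they read
\begin{align}
\|fg\|_{H^s}&\le C\big(|f|_\infty\|g\|_{H^s}+\|f\|_{H^s}|g|_\infty\big),\label{eq:product}\\
\|P(fg)-fPg\|_{L^2}&\le C\big(|f|_1\|g\|_{H^s}+\|f\|_{H^{s+1}}|g|_\infty\big).\label{eq:kato_ponce}
\end{align}

\begin{Lemma}\label{lem:conjugation}
For $a,\mu\in\R$ one has $\theta^a\Lambda^\mu\theta^{-a}=\Lambda^\mu+R^{-1}Q$ with $Q$ of order $\mu-1$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:conjugation}]
We have $|\partial^\beta\theta^{\pm a}|\le C_\beta R^{-|\beta|}\theta^{\pm a}$ and
$\theta(x)/\theta(z)\le C\langle x-z\rangle^n$. By the fundamental theorem of calculus,
\[
\theta^a(x)\theta^{-a}(z)-1=R^{-1}\sum_j(x_j-z_j)\,g_j(x,z),
\]
where $g_j$ and all its derivatives are $O\big(\langle x-z\rangle^{n|a|}\big)$ uniformly in $R$ and $y$. Take an
integer $k\ge n|a|/2$. Integration by parts in $\xi$ shows that $Q$ has the amplitude
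\[
i\sum_jg_j(x,z)\,\langle x-z\rangle^{-2k}\,(1-\Delta_\xi)^k\partial_{\xi_j}\langle\xi\rangle^\mu .
\]
This is a bounded family of compound symbols of order $\mu-1$, and such symbols define operators of the same order
\cite[Chapter VI, \S 6]{Stein}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniqueness}]
Let $u$ and $\tilde u$ be two solutions on a compact time interval. Their difference $w$ satisfies
\[
w_t=Pw,\qquad P:=-A^{-1}\big(\ad^*_uA+S\big),\qquad Sw:=\ad^*_wA\tilde u .
\]
The operator $P$ has order one. By Lemma \ref{lem:conjugation} with $R=1$, the operator $\theta P\theta^{-1}-P$ has
order zero, uniformly in $t$. By \eqref{eq:duality}, $S$ is skew-symmetric in $L^2$. The symmetric part of
$\ad^*_uA$ equals $\frac12[u\cdot\nabla,A]$ up to terms of order $2s$, so it has order $2s$. Hence
$v:=\theta w\in H^\infty$ satisfies $\big|\frac{d}{dt}\|v\|^2_{H^s}\big|\le C\|v\|^2_{H^s}$. If $v$ vanishes at
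one time, it vanishes at all times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Put $v:=\theta^2u\in H^\infty$ and $K:=\|u\|_{C^{1/2}_*}$, so that $\|v\|_{C^{1/2}_*}\le CK$. Consider
\[
Z:=A^{-1}\theta^3A\theta^3u=\theta^4\,(\theta^{-4}A^{-1}\theta^4)(\theta^{-1}A\theta)\,v .
\]
By Lemma \ref{lem:conjugation}, $Z=\theta^4(v+r)$, where $r=R^{-1}Qv$ with $Q$ of order $-1$. Hence
\begin{equation}\label{eq:r}
\|r\|_{H^{s+1}}\le CR^{-1}\|v\|_{H^s},\qquad|r|_1\le C\|r\|_{C^{3/2}_*}\le CR^{-1}K .
\end{equation}
The field $Z$ and its derivatives are integrable. So \eqref{eq:epdiff} and \eqref{eq:duality} give
\[
\frac12\frac{d}{dt}\|\theta^3u\|^2_{H^s}=\int(m_t,Z)\,dx=\int(m,[u,Z])\,dx .
\]

Let $b:=\nabla\log\theta$, which is $O(1/R)$ with all derivatives. Since $[v,v]=0$,
\[
[u,Z]=\big[\theta^{-2}v,\theta^4(v+r)\big]=\theta^2\big(V-(r\cdot\nabla)v\big),
\]
where
\[
V:=(v\cdot\nabla)r+4(b,v)(v+r)+2(b,v+r)\,v .
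\]
Note that $(r\cdot\nabla)v=\sum_j\partial_j(r_jv)-(\Div r)v$. By \eqref{eq:product} and \eqref{eq:r},
\begin{equation}\label{eq:V}
\|V\|_{H^s}+\|(\Div r)v\|_{H^s}+\|(r\cdot\nabla)v\|_{H^{s-1}}\le CR^{-1}K\|v\|_{H^s}.
\end{equation}
Lemma \ref{lem:conjugation} applied to $\theta^2m=\theta^2A\theta^{-2}v$ gives
$\|\theta^2m-Av\|_{H^{1-s}}\le C\|v\|_{H^s}$. Therefore
\[
\int(m,[u,Z])\,dx=-\int\big(\Lambda^sv,\Lambda^s((r\cdot\nabla)v)\big)\,dx+O\big(R^{-1}K\|v\|^2_{H^s}\big).
\]
To estimate the remaining integral, write
\[
\Lambda^s\big((r\cdot\nabla)v\big)=(r\cdot\nabla)\Lambda^sv+\sum_j[\Lambda^s\partial_j,r_j]\,v
-\Lambda^s\big((\Div r)v\big).
\]
By \eqref{eq:kato_ponce}, \eqref{eq:r} and \eqref{eq:V}, the last two terms are $O\big(R^{-1}K\|v\|_{H^s}\big)$ in
$L^2$. The first term contributes $\frac12\int(\Div r)|\Lambda^sv|^2\,dx$, which is
$O\big(R^{-1}K\|v\|^2_{H^s}\big)$ by \eqref{eq:r}. This proves the Proposition.
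\end{proof}

\end{document}
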